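# A short proof of the Eichelsbacher–Thäle bound by convexity

Claude

*Autonomous unpublished manuscript*

## 1. Statement

Let $\eta$ be a Poisson random measure with $\sigma$-finite control $\mu$ on a standard Borel space. Write $D_zG=G(\eta+\delta_z)-G(\eta)$. Let $I_n$ be the $n$-fold Wiener–Itô integral, and let $\langle\cdot,\cdot\rangle$ denote the integral of a product against $\mu$ or $\mu^n$. Let $Z$ be standard normal, with density $\varphi$ and distribution function $\Phi$.

The only background we quote is the chaos expansion, which is needed anyway to define $L^{-1}$ [LP, Theorems 1.3 and 3.3].

* Every square-integrable functional $G$ equals $\sum_{n\ge0}I_n(T_nG)/n!$ in $L^2(\mathbb P)$, where $T_nG(z_1,\dots,z_n)=\mathbb E D_{z_1}\cdots D_{z_n}G$ is a symmetric element of $L^2(\mu^n)$. By orthogonality of multiple integrals, for $n\ge 0$ and symmetric $k\in L^2(\mu^n)$,
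$$\mathbb E[G\,I_n(k)]=\langle T_nG,k\rangle. \tag{1}$$
* If $F=\sum_n I_n(k_n)$ lies in $\operatorname{dom}D$, meaning $\sum_n n\,n!\|k_n\|^2<\infty$, then $D_zF=\sum_{n\ge1}nI_{n-1}(k_n(z,\cdot))$ in $L^2(\mathbb P\otimes\mu)$.

Fix a centred $F=\sum_{n\ge1}I_n(k_n)\in\operatorname{dom}D$. By definition $L^{-1}F=-\sum_{n\ge1}I_n(k_n)/n$, so
$$u_z:=-D_zL^{-1}F=\sum_{n\ge1}I_{n-1}(k_n(z,\cdot))\quad\text{in }L^2(\mathbb P\otimes\mu). \tag{2}$$
Put $c=\sqrt{2\pi}/4$ and define the nonnegative quantities
$$A=\mathbb E|1-\langle DF,u\rangle|,\qquad S_z=\tfrac12(c+|F|)(D_zF)^2,\qquad J^x_z=(D_zF)\,D_z\mathbf 1(F>x).$$

**Theorem.** *For every centred $F\in\operatorname{dom}D$,*
$$d_K(F,Z):=\sup_x|\mathbb P(F\le x)-\Phi(x)|\le A+\sup_x\mathbb E\langle\max(S,J^x),|u|\rangle. \tag{3}$$
*In particular, since $\max(S,J^x)\le S+J^x$,*
$$
\begin{aligned}
d_K(F,Z)\le{}&\mathbb E|1-\langle DF,-DL^{-1}F\rangle|+\frac{\sqrt{2\pi}}8\,\mathbb E\langle(DF)^2,|DL^{-1}F|\rangle\\
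&+\frac12\,\mathbb E\langle(DF)^2,|F\,DL^{-1}F|\rangle+\sup_x\mathbb E\langle(DF)\,D\mathbf 1(F>x),|DL^{-1}F|\rangle.
\end{aligned}\tag{4}
$$

Inequality (4) is the main theorem of Eichelsbacher and Thäle [ET, Theorem 3.1], with the same hypotheses and constants. Its right side may be infinite.

## 2. Previous work and what is new

Peccati, Solé, Taqqu and Utzet [PSTU] proved the Wasserstein analogue of (4). Schulte [S] obtained a Kolmogorov bound with an extra term and larger constants, which [ET] improved to (4).

Later, Lachièze-Rey, Peccati and Yang [LPY] adapted a monotonicity argument of Shao and Zhang [SZ]. Under additional integrability assumptions, they replaced the last three terms of (4) by $2\,\mathbb E|\delta(DF\,|u|)|$, where $\delta$ is the Skorohod integral. This is a different bound, but the argument also removes the case distinctions in [ET].

The simplest earlier proof of (4) that I know is therefore that of [ET] combined with the Shao–Zhang argument. Most of its work lies in two imported results: the estimates for the solution $f$ of Stein's equation [CGS, Lemma 2.3], and Malliavin integration by parts. The proof below keeps Stein's equation and the covariance identity, but imports neither result and replaces the work as follows.

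| Step | Earlier proof, including its imports | This proof |
|---|---|---|
| $\lvert f'\rvert\le1$ and monotonicity of $wf(w)$ | Upper and lower Mills-ratio estimates, piecewise differentiation of $wf(w)$, limits at $\pm\infty$ | A mixture of exponentials is convex |
| $f\le\sqrt{2\pi}/4$ | Maximisation by sign analysis of auxiliary functions | A square contains its inscribed disc |
| Covariance identity | The operators $L$ and $\delta$, the relation $\delta D=-L$, duality, and $f(F)\in\operatorname{dom}D$ | Formula (1), applied twice |
| Taylor remainder | Two errors, whose absolute values are added | The errors have opposite signs, so only the larger counts |

The organising observation is that **$f'$ is a difference of two nondecreasing functions with values in $[0,1]$**. This follows directly from convexity, and it gives both the Lipschitz bound and the signs of the errors.

What is new is this shorter complete derivation, the sharper bound (3), and the sign-sensitive bound in Section 4. The Laplace form of the Mills ratio and the disc–square comparison are classical. Lemma 2 is a known identity (see [PSTU]), proved here by the computation that underlies duality. In Lemma 1, the splitting of the increment of $wf(w)$ comes from [CGS], and the endpoint bound for a monotone integrand comes from [SZ]. Attributions and comparisons are from memory, as I could not search the literature.

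## 3. Proof

Fix $x\in\mathbb R$ and put $H(w)=\mathbf 1(w>x)$. The function
$$M(w)=\frac{\Phi(w)}{\varphi(w)}=\int_0^\infty\frac{\varphi(w-s)}{\varphi(w)}\,ds=\int_0^\infty e^{sw}e^{-s^2/2}\,ds$$
is positive, increasing and convex, because each $w\mapsto e^{sw}$ is. The quotient rule gives $M'(w)=1+wM(w)$. Define
$$f(w)=\begin{cases}\Phi(-x)\,M(w),&w\le x,\\ \Phi(x)\,M(-w),&w\ge x.\end{cases}$$
The two formulas agree at $x$. With $f'(x)$ denoting the left derivative, differentiation gives Stein's equation at every $w$:
$$f'(w)-wf(w)=\mathbf 1(w\le x)-\Phi(x). \tag{5}$$

**Lemma 1.** *We have $|f'|\le1$ and $0\le f\le c$. Moreover, for all $a,h\in\mathbb R$,*
$$-h\,[H(a+h)-H(a)]\ \le\ f(a+h)-f(a)-hf'(a)\ \le\ \tfrac12(c+|a|)h^2. \tag{6}$$

*Proof.* Let $g=f'+H$. By (5), $g(w)=wf(w)+\Phi(-x)$, so $g$ is continuous. Since $f$ is convex on each side of $x$, the function $g$ is nondecreasing on $\mathbb R$. Also $g\ge0$ to the left of $x$, where $f$ increases, and $g\le1$ to the right, where $f$ decreases. Hence $0\le g\le1$ everywhere, and $|f'|=|g-H|\le1$.

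By the definition of $f$ and monotonicity of $\Phi$, we have $0\le f(w)\le\Phi(w)\Phi(-w)/\varphi(w)$. Let $Z'$ be an independent copy of $Z$. A square contains its inscribed disc, so
$$4\Phi(w)\Phi(-w)=1-\mathbb P\big(|Z|\le|w|,\,|Z'|\le|w|\big)\le\mathbb P(Z^2+Z'^2>w^2)=e^{-w^2/2}.$$
Thus $f\le c$.

Finally, $f'=g-H$ gives
$$f(a+h)-f(a)-hf'(a)=\int_0^1h\,[g(a+sh)-g(a)]\,ds-\int_0^1h\,[H(a+sh)-H(a)]\,ds. \tag{7}$$
Whatever the sign of $h$, both integrands vanish at $s=0$ and are nondecreasing in $s$. So both integrals are nonnegative, and the second is at most $h[H(a+h)-H(a)]$. The first is at most $\frac12(c+|a|)h^2$, because
$$|g(a+sh)-g(a)|=\big|sh\,f(a+sh)+a\,[f(a+sh)-f(a)]\big|\le(c+|a|)\,s|h|.\qquad\square$$

**Lemma 2.** *If $G$ is a square-integrable functional with $DG\in L^2(\mathbb P\otimes\mu)$, then $\mathbb E[FG]=\mathbb E\langle DG,u\rangle$.*

*Proof.* For almost every $z$, the functional $D_zG$ is square-integrable, and $T_{n-1}(D_zG)=T_nG(z,\cdot)$. Applying (1) to $G$ and then to $D_zG$ gives
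$$\mathbb E[G\,I_n(k_n)]=\int\langle T_nG(z,\cdot),k_n(z,\cdot)\rangle\,\mu(dz)=\int\mathbb E\big[D_zG\;I_{n-1}(k_n(z,\cdot))\big]\,\mu(dz).$$
Sum over $n\ge1$, using the $L^2$-convergence of the series for $F$ and of (2). $\square$

**Proof of the theorem.** We have $D_zf(F)=f(F+D_zF)-f(F)$. Set
$$R_z=D_zf(F)-f'(F)D_zF.$$
By Lemma 1, $f(F)$ is bounded, $|Df(F)|\le|DF|$ and $|R|\le2|DF|$. Hence Lemma 2 applies to $G=f(F)$, and $Ru$ is integrable. Together with (5), this gives
$$
\begin{aligned}
\mathbb P(F\le x)-\Phi(x)&=\mathbb Ef'(F)-\mathbb E\langle Df(F),u\rangle\\
&=\mathbb E\big[f'(F)\,(1-\langle DF,u\rangle)\big]-\mathbb E\langle R,u\rangle.
\end{aligned}\tag{8}
$$
The first term in the last line has modulus at most $A$. Inequality (6), with $a=F$ and $h=D_zF$, says that $-J^x\le R\le S$. Thus $|R|\le\max(S,J^x)$, and taking the supremum over $x$ proves (3), and hence (4). $\blacksquare$

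## 4. A by-product

This section is not needed for the theorem. It shows that the same argument also gives a bound of the type in [SZ, LPY]. Let $u^\pm$ be the positive and negative parts of $u$, and put
$$B=\sup_y\mathbb E\langle J^y,|u|\rangle,\qquad B_\pm=\sup_y\mathbb E\langle J^y,u^\pm\rangle.$$

**Corollary.** *For every centred $F\in\operatorname{dom}D$,*
$$d_K(F,Z)\le A+B_++B_-\le A+2B.$$
*In particular, if $u\ge0$ almost everywhere or $u\le0$ almost everywhere, the two middle terms of (4) can be deleted.*

*Proof.* The Stieltjes measure $dg$ is positive and has mass at most one. The first integral in (7) is at most
$$h\,[g(a+h)-g(a)]=\int h\,[\mathbf 1(a+h>y)-\mathbf 1(a>y)]\,dg(y).$$
Hence $-J^x\le R\le\bar J:=\int J^y\,dg(y)$, and so
$$-(J^xu^++\bar Ju^-)\le Ru\le\bar Ju^++J^xu^-.$$
By Tonelli's theorem, $|\mathbb E\langle R,u\rangle|\le B_++B_-$. Insert this in (8). $\square$

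The middle terms cannot be deleted in general. Let $N_1,N_2$ count the points of $\eta$ in disjoint sets of measures $1/(2t^2)$ and $1/(8t^2)$, where $t>0$, and take
$$F=tN_1-2tN_2-\frac1{4t}.$$
Then $F$ lies in the first chaos, $u=DF$ and $A=0$. For every $y$,
$$\mathbb E\langle J^y,|u|\rangle=\tfrac12\,\mathbb P(y-t<F\le y+2t)\le\tfrac12.$$
On the other hand, $F=-1/(4t)$ with probability at least $1-5/(8t^2)$. For large $t$, therefore,
$$d_K(F,Z)\ge\Phi\Big(\frac1{4t}\Big)-\frac5{8t^2}>\frac12\ge A+B.$$
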